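# "Quaternionic" vector bundles beyond the FKMM invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The FKMM invariant classifies "Quaternionic" vector bundles over spaces with involution of dimension at most 3. We refine it to a single integral cohomology class that classifies even-rank bundles over every finite $\mathbb Z_2$-complex of dimension at most 4. We then classify bundles of every rank in dimension 5. In rank at least 4 we reach dimension 7, provided the fixed set has dimension at most 4. We also determine the exact range of dimensions in which cohomological characteristic classes can classify.

## 1. Introduction

### 1.1 Notation

Let $G=\mathbb Z_2$. Let $X$ be a $G$-CW complex with involution $\tau$, fixed set $F$ and orbit space $\bar X$. In the classification theorems $X$ is finite. Auxiliary spaces may be infinite, and are tacitly replaced by $G$-CW approximations. Cohomology is integral unless stated otherwise.

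A *Q-bundle* is a complex vector bundle over $X$ with an antilinear lift of $\tau$ whose square is $-1$. If the square is $+1$, it is a *Real* bundle. Let $V^n(X)$ be the set of isomorphism classes of Q-bundles of complex rank $n$. The stable classes $V^\infty(X)=\operatorname{colim}_mV^{2m}(X)$ form a group under $\oplus$.

Write $H_G^*$ for Borel cohomology and $\mathbb Z(1)$ for the sign module, and put
$$A^i(X)=H^i_G(X,F;\mathbb Z(1)).$$
Let $t\in H^1_G(\mathrm{pt};\mathbb Z(1))\cong\mathbb Z_2$ be the Euler class of the sign representation. Since $G$ acts freely off $F$, we have $H_G^*(X,F)=H^*(\bar X,F)$. Multiplication by $t^3$ therefore defines
$$T\colon A^i(X)\to H^{i+3}(\bar X,F)\to H^{i+3}(\bar X).$$

### 1.2 Previous results

The FKMM invariant $\kappa\colon V^{2m}(X)\to A^2(X)$ originates with Furuta, Kametani, Matsue and Minami. De Nittis and Gomi defined it in general in [DG16].

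* The main theorem of [DG16] (Theorem 4.7) is that $\kappa$ is injective for $\dim X\le3$.
* After partial results in [DG17], they proved in [DG22] that $\kappa$ is **bijective for $\dim X\le 3$**. To my knowledge this is the best general classification.
* In dimension 4, [DG15, Theorem 1.3] states that $(\kappa,c_2)$ is injective on closed oriented manifolds with $F$ finite and nonempty and $H^2_G(X;\mathbb Z(1))=0$. It is proved there under further hypotheses. The image is found for the time-reversal sphere and torus, the torus being due to Furuta et al.
* Bakuradze and Meyer [BM] found ranges in which stably isomorphic bundles are isomorphic. They leave open the case of rank 2 in dimension 5 with $F$ finite.

### 1.3 New results

Let $S$ be the 2-sphere with the antipodal involution. Define
$$\hat X=(X\times S)/\!\sim,\qquad (x,v)\sim(\tau x,-v),\qquad (x,v)\sim(x,v')\ \text{ if }x\in F.$$
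The projection $p\colon\hat X\to\bar X$ has fibre $S^2$ over free orbits and a point over fixed points. In particular $F\subset \hat X$. We will establish a natural exact sequence
$$\cdots\to A^{i-3}(X)\xrightarrow{T}H^i(\bar X)\xrightarrow{p^*}H^i(\hat X)\xrightarrow{p_!}A^{i-2}(X)\xrightarrow{T}H^{i+1}(\bar X)\to\cdots\tag{1}$$

**Theorem A.** *Even-rank Q-bundles have a characteristic class $q(E)\in H^4(\hat X)$ with $p_!q(E)=\kappa(E)$. The map*
$$q\colon V^{2m}(X)\to H^4(\hat X)$$
*is bijective if $\dim X\le4$ and $m\ge 1$. It is also bijective if $\dim X\le5$, $\dim F\le4$ and $m\ge2$. In both cases $V^{2m}(X)=V^\infty(X)$, and there is an exact sequence of groups*
$$A^1(X)\xrightarrow{T}H^4(\bar X)\to V^{2m}(X)\xrightarrow{\kappa}A^2(X)\xrightarrow{T}H^5(\bar X).\tag{2}$$

For $\dim X\le3$ this recovers [DG16] and [DG22]. Section 9 shows that no choice of cohomological characteristic classes can classify in a larger range.

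To go further we need one cohomology operation. For $x,y\in H^*(\hat X)$ put
$$\lambda(x,y)=p_!(xy)+t^2\,p_!x\;p_!y .$$
Both terms are reduced mod 2 and mapped from $H^*(\bar X,F;\mathbb Z_2)$ to $H^*(\bar X;\mathbb Z_2)$.

**Proposition 1.** *There is a unique natural operation $k\colon H^4(\hat X)\to H^6(\bar X;\mathbb Z_2)$ such that*

* *(k1) $k(q(E))=0$ for every Q-bundle $E$ of rank 2;*
* *(k2) $k(p^*b)=Sq^2b$;*
* *(k3) $k(x+y)=k(x)+k(y)+\lambda(x,y)$.*

Formula (6) below expresses $k$ through an ordinary Steenrod square. Let $\omega$ generate $H^1(S^1)$, where $G$ acts trivially on $S^1$. Define
$$\Phi\colon H^3(\hat X)\to H^5(\bar X;\mathbb Z_2),\qquad k(\omega\times z)=\omega\times\Phi(z).$$
By (k2) and (k3), $\Phi$ is additive and $\Phi(p^*b)=Sq^2b$.

**Theorem B.** *Let $\dim X\le5$. Then $q\colon V^{2m}(X)\to H^4(\hat X)$ is surjective. Its fibre over $x$ is in bijection with*
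$$\frac{H^5(\bar X;\mathbb Z_2)}{\{\Phi(z)+\lambda(x,z): z\in H^3(\hat X)\}}\quad\text{if } m=1,\qquad \frac{H^5(F;\mathbb Z_2)}{\{Sq^2(z|_F): z\in H^3(\hat X)\}}\quad\text{if } m\ge2.$$
*If $\dim X=6$, the image of $q$ is $\{x:k(x)=0\}$ for $m=1$, and $\{x:Sq^2(x|_F)=0\}$ for $m\ge2$.*

Let $\beta\colon H^i(\bar X,F;\mathbb Z_2)\to A^{i+1}(X)$ be the Bockstein of $0\to\mathbb Z(1)\xrightarrow{2}\mathbb Z(1)\to\mathbb Z_2\to0$. Let $J\subset H^5(\bar X,F;\mathbb Z_2)$ be the preimage of $\Phi(H^3(\hat X))$.

**Theorem C.** *Let $m\ge2$, $\dim X\le7$ and $\dim F\le4$, so that $H^6(\bar X;\mathbb Z_2)=H^6(\bar X,F;\mathbb Z_2)$. Then $V^{2m}(X)=V^\infty(X)$, and there is an exact sequence of groups*
$$0\to A^6(X)/\beta J\to V^{2m}(X)\xrightarrow{q}\{x\in H^4(\hat X):\beta k(x)=0\}\to0 .$$
*The group law on the right is $x*y=x+y+p^*(p_!x\;p_!y)$.*

Section 7 reduces odd rank to even rank. Section 8 makes the answer explicit for every nontrivial smooth involution on a closed connected 4-manifold, and settles the case left open in [BM].

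**Credit for methods.** The product $X\times S$ was used for Quaternionic Chern classes by dos Santos and Lima-Filho [dSL]; see also [LLM]. Bredon obstruction theory was applied to $\kappa$ in [DG22]. The method for counting lifts is that of James and Thomas [JT]. The stable statements can be read as determining differentials and extensions in an Atiyah–Hirzebruch spectral sequence; compare [Du] for $KR$-theory. The main new point is that collapsing the spheres over $F$ gives a cohomology group represented by the entire fourth Postnikov section of the classifying space.

### 1.4 Standard facts used

Let $B_m$ be the Grassmannian $BU(2m)$ with its quaternionic involution. Then $V^{2m}(X)=[X,B_m]_G$ and $B_m^G=BSp(m)$ [DG15, Theorem 2.4 and §2.4]. The forgetful map $A^2(B_m)\to H^2(BU(2m))$ is an isomorphism taking $\kappa$ to $c_1$ [DG16, Proposition 2.15].

We use the following classical homotopy groups.

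* The maps $(c_1,c_2)\colon BU(2m)\to K(\mathbb Z,2)\times K(\mathbb Z,4)$ and $c_2\colon BSp(m)\to K(\mathbb Z,4)$ are isomorphisms on $\pi_i$ for $i\le4$.
* $\pi_5BSp(m)=\mathbb Z_2$, and the generator factors through the suspended Hopf map $S^5\to S^4$. The map $\pi_5BSp(1)\to\pi_5BU(2)$ is an isomorphism.
* For $n\ge4$, the groups $\pi_5,\pi_6,\pi_7$ of $BU(n)$ are $0,\mathbb Z,0$. A generator of $\pi_6$ has $c_3=\pm2$.

For Bredon cohomology $H^*_{\rm Br}$, equivariant obstruction theory and Postnikov towers, see [Ma, Chapters I–II].

## 2. The cohomology of $\hat X$

**Proof of (1).** Let $D$ be the 3-ball bounded by $S$. Define $\check X$ like $\hat X$, with $D$ in place of $S$. Radial contraction is a deformation retraction $\check X\to\bar X$ extending $p$.

By excision, freeness of the action off $F\times D$, and the Thom isomorphism,
$$H^i(\check X,\hat X)\cong H^i_G(X\times D,\;X\times S\cup F\times D)\cong A^{i-3}(X).$$
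The twist occurs because $-1$ reverses the orientation of $D$. Restriction to the zero section is multiplication by the Euler class $t^3$. So the exact sequence of $(\check X,\hat X)$ is (1). ∎

The map $p_!$ is $H^*(\bar X)$-linear up to sign. If $X$ is free, (1) is the Gysin sequence of the sphere bundle $p$. If the action is trivial, $\hat X=X$.

For $X=G\times Y$ we have $\hat X=Y\times S^2$. We normalise signs by $p_!(b+ah)=a$, where $h$ is the positive generator of $H^2(\mathbb CP^1)$.

**Lemma 2.** *If $F$ is 3-connected, then $H^4(\hat X)\to H^4_G(X\times S)$ is an isomorphism.*

*Proof.* The space $\hat X$ is the pushout of $F\leftarrow F\times\mathbb RP^2\hookrightarrow(X\times S)/G$. By the Künneth formula, $H^3(F\times\mathbb RP^2)=0$ and $H^4(F)\to H^4(F\times\mathbb RP^2)$ is an isomorphism. Apply Mayer–Vietoris. ∎

**Lemma 3.** *There is a $G$-CW complex $K$ with $[X,K]_G\cong H^4(\hat X)$ naturally in $X$. Its underlying space is equivalent to $K(\mathbb Z,2)\times K(\mathbb Z,4)$, and $K^G\simeq K(\mathbb Z,4)$.*

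*Proof.* Put $P=K(\mathbb Z,4)$. A map $\hat X\to P$ is the same as a $G$-map $X\to\operatorname{Map}(S,P)$ taking $F$ into the constant maps. The same holds for homotopies. Thus $H^4(\hat X)$ is the set of homotopy classes of maps of orbit diagrams
$$(F\to X)\longrightarrow(P\to\operatorname{Map}(S,P)).$$
By Elmendorf's theorem [El], this functor is represented by a $G$-space whose fixed-point diagram is weakly equivalent to the target diagram. Finally, $\operatorname{Map}(S^2,P)\simeq K(\mathbb Z,2)\times K(\mathbb Z,4)$. ∎

## 3. The class $q$

A Real bundle $W$ has Kahn's Chern classes $c_i^R(W)\in H^{2i}_G(-;\mathbb Z(i))$, where $\mathbb Z(i)=\mathbb Z(1)^{\otimes i}$ [Ka]. They lift the ordinary Chern classes and obey the Whitney formula and the splitting principle. Also $c_1^R(W)=c_1^R(\det W)$, and $c_1^R$ is additive on tensor products of line bundles.

Identify $S$ with $\mathbb CP^1=P_{\mathbb C}(\mathbb H)$. Multiplication by $j$ makes the tautological line bundle $\mathcal H$ a Q-bundle. Hence, for a Q-bundle $E$ on $X$, the external product $E\boxtimes\mathcal H$ is a Real bundle on $X\times S$.

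Put $u=c_1^R(\mathcal H^{\otimes2})\in H^2_G(S;\mathbb Z(1))\cong\mathbb Z$. The forgetful map to $H^2(S^2)$ is multiplication by $\pm2$, and it sends $u$ to $-2h$. So $u$ is a generator, and $u\equiv t^2 \pmod 2$.

For $E$ of rank $2m$, define $\tilde q(E)\in H^4_G(X\times S)$ by
$$c^R(E\boxtimes\mathcal H)\,(1+u)^{-m}=1+c_1^R(\det E)+\tilde q(E)+\cdots.\tag{3}$$
The degree-2 term is as shown because $\det(E\boxtimes\mathcal H)=\det E\boxtimes\mathcal H^{\otimes2m}$.

Since $BSp(m)$ is 3-connected, Lemma 2 lifts $\tilde q$ of the universal bundle uniquely to $q\in H^4(\hat B_m)$. Define $q(E)$ by pulling back along a classifying map. Trivial bundles have $q=0$.

**Lemma 4.**

* *(q1) The pullback of $q(E)$ to $X\times S^2$ is $c_2(E)+c_1(E)h$. In particular $q(E)|_F=c_2(E|_F)$.*
* *(q2) $p_!q(E)=\kappa(E)$.*
* *(q3) $q(E\oplus E')=q(E)+q(E')+p^*(\kappa(E)\kappa(E'))$.*

*Proof.* Let $x_i$ be the Chern roots of $E$. Since $h^2=0$, the left side of (3) forgets to
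$$\prod_i(1+x_i-h)(1+h)=\prod_i(1+x_i+x_ih).$$
This gives (q1). Hence $p_!q$ forgets to $c_1$. That proves (q2) on $B_m$, and so in general.

It suffices to prove (q3) on $B_m\times B_{m'}$. By Lemma 2 we may check it in the Borel cohomology of $B_m\times B_{m'}\times S$. There it follows from (3) and the Whitney formula, because $\kappa(E)$ maps to $c_1^R(\det E)$. ∎

## 4. Obstruction theory and the proof of Theorem A

Regard $q$ as a $G$-map $B_m\to K$. By (q1), it is $(c_1,c_2)$ on underlying spaces and $c_2$ on fixed sets. On both it is therefore an isomorphism on $\pi_i$ for $i\le4$. Since $K$ and $K^G$ have no higher homotopy, **$K$ is the fourth equivariant Postnikov section of $B_m$.**

Let $M_m=\underline\pi_5(B_m)$. The coefficient system $M_1$ is constant with value $\mathbb Z_2$. For $m\ge2$, $M_m$ is $\mathbb Z_2$ on the fixed orbit and $0$ on the free orbit. Hence
$$H^*_{\rm Br}(X;M_1)=H^*(\bar X;\mathbb Z_2),\qquad H^*_{\rm Br}(X;M_m)=H^*(F;\mathbb Z_2)\quad(m\ge2).\tag{4}$$

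Both $B_m$ and $B_m^G$ are simply connected. So the next Postnikov stage $P_m$ is the homotopy fibre of a $G$-map $k_m\colon K\to K(M_m,6)$. We view $k_m$ as a natural operation $H^4(\hat X)\to H^6_{\rm Br}(X;M_m)$. It vanishes on $q(E)$ whenever $E$ has rank $2m$.

**Lemma 5.**

1. *If $\dim X\le6$, then $x\in q(V^{2m}(X))$ if and only if $k_m(x)=0$.*
2. *For $z\in H^3(\hat X)$, define $\Delta_x(z)$ by $k_m(x+\omega\times z)=k_m(x)+\omega\times\Delta_x(z)$ on $S^1\times X$. If $\dim X\le5$, then $q^{-1}(x)$ is in bijection with $H^5_{\rm Br}(X;M_m)/\operatorname{im}\Delta_x$.*
3. *If $G$ acts trivially on $X$, then $k_m=Sq^2$.*

*Proof.* The map $B_m\to P_m$ is 6-connected on underlying spaces and on fixed sets. So $[X,B_m]_G\to[X,P_m]_G$ is onto for $\dim X\le6$ and bijective for $\dim X\le5$. This gives part 1.

For part 2, use the fibre sequence
$$\operatorname{Map}_G(X,P_m)\to\operatorname{Map}_G(X,K)\to\operatorname{Map}_G(X,K(M_m,6)).$$
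The last space is connected, with fundamental group $H^5_{\rm Br}(X;M_m)$. The components of the first space lying over $x$ correspond to the cosets of the image of $\pi_1(\operatorname{Map}_G(X,K),x)$. A loop at $x$ is a $G$-map $S^1\times X\to K$. The classes of such maps are exactly the $x+\omega\times z$, and the image of such a loop is $\Delta_x(z)$.

For part 3, the restriction of $k_m$ to $K^G$ lies in $H^6(K(\mathbb Z,4);\mathbb Z_2)=\{0,Sq^2\iota\}$. If it were zero, $P_m^G$ would be a product, and $Sq^2\iota$ would be nonzero in $H^6(P_m^G;\mathbb Z_2)$. But that group injects into $H^6(BSp(m);\mathbb Z_2)=0$. ∎

**Proof of Theorem A.** In both ranges, (4) shows that $H^5_{\rm Br}(X;M_m)$ and $H^6_{\rm Br}(X;M_m)$ vanish. So $q$ is bijective by Lemma 5.

By (q3), $q$ commutes with adding trivial summands. Hence $V^{2m}(X)=V^\infty(X)$. By (q2) and (q3), $b\mapsto q^{-1}(p^*b)$ is a homomorphism. Now (2) follows from (1) and (q2). ∎

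**Proof of Theorem B for $m\ge2$.** Naturality for $F\subset X$ and Lemma 5(3) give $k_m(x)=Sq^2(x|_F)$. Hence $\Delta_x(z)=Sq^2(z|_F)$. Apply Lemma 5. ∎

## 5. Rank two

We prove Proposition 1 with $k=k_1$. Property (k1) holds by construction. Property (k2) follows from Lemma 5(3) and naturality for the $G$-map $X\to\bar X$.

The proof of (k3) has three steps. In them all classes are reduced mod 2, and we omit $p^*$ from coefficients.

**Step 1.** *If $X$ is free, then*
$$p^*k(x)=Sq^2x+(p_!x)\,x.\tag{5}$$

First we show that the right side vanishes for $x=q(E)$ with $E$ of rank 2. Let $W=E\boxtimes\mathcal H$ and $\kappa=\kappa(E)$. By (3),
$$c_1^R(W)=\kappa+t^2,\qquad c_2^R(W)=x+t^2\kappa.$$
The reduction $y$ of any $\mathbb Z(1)$-valued class satisfies $Sq^1y=ty$. The splitting principle therefore gives
$$Sq^2c_2^R(W)=(c_1^R(W)+t^2)\,c_2^R(W)=\kappa x+t^2\kappa^2 .$$
On $\hat X$ the class $t$ is pulled back from $\mathbb RP^2$, so $t^3=0$. Hence $Sq^2(t^2\kappa)=t^2\kappa^2$, and $Sq^2x=\kappa x$ as required.

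It suffices to prove (5) for the universal free space $X=K\times EG$, where $\hat X\simeq K\times_GS$. Both sides vanish on $B_1\times_GS$.

The pair $(K,B_1)$ is 5-connected with $\pi_6=\mathbb Z_2$. The Serre spectral sequence over $\mathbb RP^2$ then gives
$$H^6(K\times_GS,\,B_1\times_GS;\mathbb Z_2)=\mathbb Z_2 .$$
So at most one nonzero class of degree 6 vanishes on $B_1\times_GS$. Both sides of (5) are nonzero, since both restrict to $Sq^2\iota$ on $K^G\times\{v\}$. Hence they are equal.

**Step 2.** *Put $R(x,y)=k(x+y)+k(x)+k(y)+\lambda(x,y)$. If there is a $G$-map $X\to S$, then $R=0$ on $X$.*

Such an $X$ is free. Then $p$ is the sphere bundle of $3\ell$, where $\ell$ is the real line bundle with $w_1(\ell)=t$. The map to $S$ gives a section of $p$. So $3\ell=\mathbb R\oplus N$, with $w_2(N)=t^2$.

The Thom class of $N$ pulls back to a class $U\in H^2(\hat X;\mathbb Z_2)$ with $p_!U=1$ and $U^2=t^2U$. Write $x=b+aU$ and $y=b'+a'U$. By (5),
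$$p^*\big(k(x+y)+k(x)+k(y)\big)=ay+a'x=ab'+a'b .$$
On the other hand $p_!(xy)=ab'+a'b+t^2aa'$, so $\lambda(x,y)=ab'+a'b$. Since $p$ has a section, $p^*$ is injective. Hence $R=0$.

**Step 3.** *$R=0$ always.*

The universal $R$ lies in $H^6((K\times K)/G;\mathbb Z_2)$ and vanishes on $(K\vee K)/G$. So it comes from a class $R'\in\tilde H^6(Y/G;\mathbb Z_2)$, where $Y=K\wedge K$. The space $Y$ is 3-connected and $Y^G$ is 7-connected. Consider, with $\mathbb Z_2$ coefficients,
$$\tilde H^6(Y/G)\to H^6_G(Y,*)\to H^6_G\big((Y,*)\times S\big)\to H^6_G(K\times K\times S).$$

* The first map is an isomorphism, since both groups equal $H^6_G(Y,Y^G)$.
* The second is injective by the Gysin sequence, since $H^3_G(Y,*)=0$.
* The third is injective, since the two projections show that restriction from $K\times K\times S$ to $(K\vee K)\times S$ is onto.

By Step 2, applied to $K\times K\times S$, the composite kills $R'$. So $R'=0$, which proves (k3).

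**A formula for $k$, and uniqueness.** Let $K'$ be the Eilenberg–Mac Lane $G$-space representing $A^2$ [DG22]. Its underlying space is $K(\mathbb Z,2)$ and its fixed set is contractible.

Given $x\in H^4(\hat X)$, let $\pi\colon X'\to X$ be the homotopy pullback of $\kappa\colon B_1\to K'$ along $p_!x$. Then $X'$ carries a rank 2 bundle $E$ with $\kappa(E)=\pi^*p_!x$. By (1),
$$\pi^*x=q(E)+p^*\sigma\qquad\text{for some }\sigma\in H^4(X'/G).$$
Properties (k1)–(k3) now give
$$\pi^*k(x)=Sq^2\sigma+\kappa(E)\,\sigma.\tag{6}$$

The fibres of $\pi$ are $BSU(2)=\mathbb HP^\infty$. Over a fixed point, the fixed set of the fibre is $BSp(1)$, and its inclusion is an equivalence. That fibre is thus $G$-equivalent to $\mathbb HP^\infty$ with trivial action.

The class $x$ vanishes on each orbit, so $\sigma$ restricts to the generator $-c_2$ on each fibre. The Leray–Hirsch argument, by induction over the $G$-cells of $X$, gives
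$$H^*(X'/G;\mathbb Z_2)=H^*(\bar X;\mathbb Z_2)[\sigma].$$
Hence $\pi^*$ is injective, and (6) determines $k(x)$. This proves Proposition 1. ∎

**Proof of Theorem B for $m=1$.** By (k3),
$$k(x+\omega\times z)=k(x)+\omega\times\big(\Phi(z)+\lambda(x,z)\big).$$
Apply Lemma 5. ∎

For later use, note that for $b\in H^3(\bar X)$,
$$\Phi(p^*b)+\lambda(x,p^*b)=Sq^2b+(p_!x)\,b.\tag{7}$$

## 6. Proof of Theorem C

Put $n=2m\ge4$, and write $X^i$ for the $i$-skeleton. The map $B_m\to B_{m+1}$ is at least 9-connected on underlying spaces and on fixed sets. So $V^{2m}(X)=V^\infty(X)$. By (q2) and (q3), $q$ is a homomorphism for the law $*$.

Give $U(n)\simeq\Omega B_m$ its involution, with fixed set $Sp(m)$. We have $\pi_5(U(n),U(2))=\pi_5(S^5)=\mathbb Z$, while $\pi_5U(2)$ is finite and $\pi_4U(n)=0$. This gives an exact sequence of $G$-modules
$$0\to\pi_5U(n)\to\pi_5(U(n),U(2))\to\pi_4U(2)\to0.\tag{8}$$
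The involution sends $c_3$ to $-c_3$, so it acts by $-1$ on $\pi_5U(n)$. Thus (8) is $0\to\mathbb Z(1)\xrightarrow2\mathbb Z(1)\to\mathbb Z_2\to0$.

All cells of $X$ of dimension at least 5 are free. Equivariant cochains on the free cells compute $A^*(X)$ with values in $\mathbb Z(1)$, and $H^*(\bar X,F;\mathbb Z_2)$ with values in $\mathbb Z_2$.

**The image.** Using mapping cylinders, arrange that $B_1\subset B_m\subset K$. Since $\pi_iK=0$ for $i\ge5$, sequence (8) is also
$$0\to\pi_7(K,B_m)\to\pi_6(B_m,B_1)\to\pi_6(K,B_1)\to0.$$

By connectivity, $x$ is represented by a $G$-map $g\colon X\to K$ with $g(X^5)\subset B_1$ and $g(X^6)\subset B_m$. Evaluating $g$ on the 6-cells gives a cochain $\gamma$ with values in $\pi_6(B_m,B_1)$. Its image in $\pi_6(K,B_1)$ is the primary obstruction cocycle for compressing $g$ into $B_1$. That cocycle represents $k(x)$.

The coboundary $\delta\gamma$ evaluates $g$ on the boundaries of the 7-cells. It is therefore the image of the obstruction cocycle $c$, with values in $\pi_7(K,B_m)$, for compressing $g$ into $B_m$. By the definition of the Bockstein,
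$$[c]=\beta k(x).$$

If this class vanishes, $g$ deforms into $B_m$, so $x$ is in the image of $q$. Conversely, if $x=q(E)$, we may choose $g$ as above with values in $B_m$, because $(B_m,B_1)$ is 5-connected on underlying spaces and fixed sets. Then $c=0$.

**The kernel.** Restriction $H^4(\hat X)\to H^4(\widehat{X^5})$ is injective, since $K$ and $K^G$ have no homotopy above degree 4. By Theorem A, $\ker q$ therefore consists of the bundles that are trivial on $X^5$.

Since $\pi_7BU(n)=0$, based $G$-maps $X/X^5\to B_m$ are classified by 6-cocycles with values in $\pi_5U(n)=\mathbb Z(1)$. By the Puppe sequence, $\ker q$ is the group of these cocycles modulo the obstruction cocycles $c(g)$ of $G$-maps $g\colon X^5\to U(n)$. Changing $g$ on the 5-cells changes $c(g)$ by an arbitrary coboundary. Hence
$$\ker q=A^6(X)/\{[c(g)]\}.$$

Every such $g$ can be deformed so that $g_0=g|_{X^4}$ takes values in $U(2)$. Conversely, every $G$-map $g_0\colon X^4\to U(2)$ extends to some $g$, since $\pi_4U(n)=0$.

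Let $y(g_0)$ be the obstruction cocycle of $g_0$, with values in $\pi_4U(2)$. Evaluating $g$ on the 5-cells lifts $y(g_0)$ to a cochain with values in $\pi_5(U(n),U(2))$. The coboundary of this lift is the image of $c(g)$. So
$$[c(g)]=\beta[y(g_0)],\qquad [y(g_0)]\in H^5(\bar X,F;\mathbb Z_2).$$

It remains to show that the classes $[y(g_0)]$ are exactly the elements of $J$. The composite $X^4\to U(2)\to\Omega K$ extends over $X$ and defines a class $z\in H^3(\hat X)$. Every $z$ arises in this way, because $U(2)\to\Omega K$ is 4-connected on underlying spaces and fixed sets.

The class of $y(g_0)$ in $H^5(\bar X;\mathbb Z_2)$ is the primary obstruction to lifting $z$ to $U(2)$. This is the looped Postnikov invariant $\Phi(z)$. Finally, $\pi_4Sp(1)\cong\pi_4U(2)$. So changing $g_0$ on the free and fixed 4-cells changes $y(g_0)$ by an arbitrary coboundary in $C^*(\bar X;\mathbb Z_2)$. Hence exactly the elements of $J$ occur. ∎

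## 7. Odd rank

Odd rank forces $F=\emptyset$.

**Proposition 6.** *Let $X$ be free and $n$ odd. Then $V^n(X)\neq\emptyset$ if and only if $t^3=0$ in $A^3(X)$. In that case fix a Q-line bundle $L$. The map $E\mapsto E\oplus L$ is a bijection $V^n(X)\to V^{n+1}(X)$ whenever $\dim X\le2n$.*

*Proof.* Determinants and direct sums reduce existence to the case $n=1$. A Q-line bundle exists exactly when there is a $G$-map $X\to P_{\mathbb C}(\mathbb H^\infty)$. The target is a $K(\mathbb Z,2)$ with $\pi_2=\mathbb Z(1)$, so there is a single obstruction.

This obstruction is pulled back from $H^3_G(EG;\mathbb Z(1))=\{0,t^3\}$. The universal obstruction is nonzero, because the antipodal 3-sphere has no Q-line bundle [DG16, Example 3.6]. So it equals $t^3$.

Let $E'$ have rank $n+1$. Isometric Q-embeddings $L\to E'$ are sections of the sphere bundle of $\operatorname{Hom}(L,E')/G\to\bar X$, whose fibre is $S^{2n+1}$. For $\dim X\le2n$ they exist and are unique up to homotopy. Taking the orthogonal complement inverts $E\mapsto E\oplus L$. ∎

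When nonempty, $V^1(X)$ is a torsor under $A^2(X)$ [DG16, Corollary 3.2]. Together with Theorem B, this completes the classification in all ranks for $\dim X\le5$. Together with Theorem C, it covers odd ranks $n\ge5$ for $\dim X\le7$.

## 8. Manifolds

Let $S^{r,s}$ be the unit sphere of $\mathbb R^r\oplus\mathbb R^s$, with $\tau=-1$ on $\mathbb R^s$. For $X=S^{r,s}$ with $r,s\ge1$,
$$\bar X=\Sigma^r\mathbb RP^{s-1},\qquad A^i(X)=H^{i-r}(\mathbb RP^{s-1};\mathbb Z(1)).\tag{9}$$
The second identity holds because $X\setminus F\cong\mathbb R^r\times S^{0,s}$.

**Corollary 7.** *Let $\tau\ne\mathrm{id}$ be a smooth involution of a closed connected 4-manifold $X$. Then $\kappa\colon V^{2m}(X)\to A^2(X)$ is onto, and exactly one of the following cases occurs. Here $[\bar X]$ denotes the mod 2 fundamental class.*

1. *$F$ has a 3-dimensional component. Then $\kappa$ is bijective.*
2. *$X$ has an orientation preserved by $\tau$. Then $E\mapsto(\kappa(E),c_2(E)[X])$ is a bijection onto*
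$$\{(a,c)\in A^2(X)\times\mathbb Z:\ c\equiv(t^2a)[\bar X]\pmod 2\}.$$
3. *Neither holds. Then $\ker\kappa=0$ if $(t^3a)[\bar X]\ne0$ for some $a\in A^1(X)$, and $\ker\kappa=\mathbb Z_2$ otherwise.*

*Proof.* Triangulate $X$ equivariantly [Il]. Then $\bar X$ is a strongly connected pseudomanifold, whose boundary consists of the 3-dimensional components of $F$. When the boundary is empty, $\bar X$ is orientable exactly in case 2. So $H^4(\bar X)$ is $0$, $\mathbb Z$ and $\mathbb Z_2$ in the three cases. Sequence (2) gives surjectivity and settles cases 1 and 3.

In case 2, $T$ vanishes on $A^1(X)$ because $2t=0$. So $\ker\kappa=\mathbb Z$. The map $X\to\bar X$ has degree 2. By (q1), adding a generator of $\ker\kappa$ therefore changes $c_2[X]$ by $\pm2$. It remains to prove the congruence.

Put $X_0=X\setminus F$. Since $\dim F\le2$, we may regard $q(E)$ as a compactly supported class on the 6-manifold $\hat X_0=(X_0\times S)/G$. A fibre of $\hat X_0\to\mathbb RP^2$ is a copy of $X_0$. It is Poincaré dual mod 2 to $t^2$, and $q(E)$ restricts on it to $c_2(E)$. Integrating along the fibres of $p$ gives
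$$c_2(E)[X]\equiv(t^2q(E))[\hat X_0]=(t^2\kappa(E))[\bar X].\qquad∎$$

Case 2 extends the parity relations known for the time-reversal sphere and torus [DG15, Theorem 1.4] to all orientation-preserving involutions.

A bijection $V^2(X)\cong V^{2m}(X)$ in dimension 5 is asserted in [DG15, Corollary 2.1] and [DG16, Theorem 4.2]. Bakuradze and Meyer [BM] could confirm only surjectivity of stabilisation. Injectivity is false in general, but true for the time-reversal torus.

**Corollary 8.** *Stabilisation $V^2(X)\to V^4(X)$ is not injective for $X=S^{4,2}$. It is also not injective for $S^5\vee S^5$ with the summands interchanged, which has one fixed point. It is bijective for every smooth involution with an isolated fixed point on a closed connected 5-manifold.*

*Proof.* In the first two examples $\bar X=S^5$, $A^1=A^2=0$ and $\dim F\le3$. By (1), $H^3(\hat X)=H^4(\hat X)=0$. Theorem B gives $|V^2(X)|=2$ and $|V^4(X)|=1$.

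In the last case, collapse the complement of a small invariant ball about the isolated fixed point. This gives a $G$-map $X\to S^{1,5}$. Let $b\in H^3(\bar X)$ be the pullback of $\Sigma t^2\in H^3(\Sigma\mathbb RP^4)$.

Then $Sq^2b$ is the pullback of the top class $\Sigma t^4$, so it generates $H^5(\bar X;\mathbb Z_2)$. Also $(p_!x)\,b=0$ for every $x$, because $b$ is supported in a contractible cone. By (7) and Theorem B, $q$ is bijective in rank 2. By Theorem A it is bijective in rank 4. ∎

## 9. Sharpness

By (1) and Theorem A, $\kappa$ is injective for $\dim X\le3$ and surjective for $\dim X\le4$. Both bounds are attained on spheres, as (9) shows.

* On the 4-sphere $S^{2,3}$ we have $A^1=A^2=0$ and $H^4(\bar X)=\mathbb Z_2$. So $V^{2m}=\mathbb Z_2$. The nontrivial bundle has $\kappa=0$, and $c_2=0$ because $H^4(S^4)$ is torsion-free. Thus even $(\kappa,c_2)$ does not classify in dimension 4.
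* On the 5-sphere $S^{1,5}$ we have $A^2=\mathbb Z_2$. The map $T$ sends its generator to $\Sigma t^4\ne0$. By (1) and (q2), that generator is not the FKMM invariant of any bundle.

Call a characteristic class *cohomological* if it takes values in a functor $\mathsf h$ with the following property. For complexes $Y$ with trivial action, both $\mathsf h(Y)$ and $\mathsf h(G\times Y)$ are naturally isomorphic to products $\prod_jH^j(Y;\Lambda_j)$, for some abelian groups $\Lambda_j$. This includes Borel and Bredon cohomology with any coefficients, and $H^*(\hat X)$.

**Proposition 9.** *In each case below, some nontrivial Q-bundle of rank $2m$ has the same cohomological characteristic classes as the trivial bundle:*

1. *$X=S^5$ with trivial involution, and $m\ge1$;*
2. *$X=G\times S^5$, and $m=1$;*
3. *$X=G\times(S^5\cup_2e^6)$, and $m\ge2$.*

*Hence none of the dimension bounds in Theorem A can be raised, for any choice of cohomological classes.*

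*Proof.* Q-bundles on $G\times Y$ are the same as complex bundles on $Y$.

In cases 1 and 2, take the generator of $\pi_5BSp(m)$ or of $\pi_5BU(2)$. It is pulled back along a map $S^5\to S^4$. On cohomology with any coefficients, this map agrees with a constant map.

In case 3, put $Y=S^5\cup_2e^6$ and pull back a generator of $\pi_6BU(2m)$ along $Y\to S^6$. The result generates $\tilde K(Y)=\mathbb Z_2$, so it is nontrivial. Its Chern classes vanish, since $c_3=\pm2=0$ in $H^6(Y)=\mathbb Z_2$. Finally, $H^*(BU(2m);\Lambda)=\mathbb Z[c_1,\dots,c_{2m}]\otimes\Lambda$. So its classifying map agrees with a constant map on cohomology with any coefficients. ∎
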